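\documentclass[a4paper,11pt,centertags]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\lab}[1]{\textup{\textsf{[#1]}}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\begin{document}
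\title[Exponential mixing of Markov solutions]{A short proof of
exponential mixing for Markov solutions to the 3D Navier-Stokes equations
with additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 76D05; Secondary 60H15, 35Q30, 37A25}
\keywords{stochastic Navier-Stokes equations, Markov selections,
exponential mixing, Harnack inequality, Girsanov theorem}

\begin{abstract}
We give a short proof of Romito's theorem: each Markov solution of the
Navier-Stokes equations on the three-dimensional torus, with non-degenerate
additive noise, has exactly one invariant measure and approaches it at an
exponential rate. One Girsanov transformation shows that solutions starting
in a ball of $H^1$, of any radius, have overlapping laws after a short time.
This replaces the strong Feller property, irreducibility and tightness.
The almost sure energy inequality assumed in the original theorem is not
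needed.
\end{abstract}
\maketitle

\section{Introduction}

An incompressible fluid on the three-dimensional torus, stirred by a
Gaussian force which is white in time, is described by
\begin{equation}\label{e:realns}
\begin{cases}
\dot u-\nu\Delta u+(u\cdot\nabla)u+\nabla p=\dot\eta,\\
\Div u=0.
\end{cases}
\end{equation}
Flandoli \& Romito \cite{FR08} showed that, without knowing uniqueness, one
can select weak solutions of \eqref{e:realns} so as to form a Markov family.
Romito \cite{Rom08} then proved that, for non-degenerate noise, \emph{every}
such family has a unique invariant measure. He also proved exponential
convergence in total variation, provided that the solutions obey an almost
sure energy inequality (see \cite{Rom09} for their existence).

That proof has four ingredients: the strong Feller property, obtained in
\cite{FR08} from the Bismut-Elworthy-Li formula for a cut-off equation;
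irreducibility and equivalence of transition probabilities \cite{FR07};
tightness in a strong topology, based on higher order moment estimates; and
three successive entrance estimates, which lead the solution through a ball
of small energy into a compact set of regular fields. The conclusion is then
drawn from Doob's theorem and a criterion of Goldys \& Maslowski \cite{GM05}.

For limits of Galerkin approximations, ergodicity is due to Da Prato \&
Debussche \cite{DD03} and exponential mixing to Odasso \cite{Oda07}. Odasso
uses the Bismut-Elworthy-Li formula to couple solutions that start in a small
ball of $H^2$, and then estimates the return time to that ball. The two
approaches are extended to mildly degenerate noise in \cite{RX09} and
\cite{ADX09}.

Here we use none of the four ingredients. We compare, by a change of measure,
two solutions starting in a ball of $H^1$ of \emph{arbitrary} radius. The
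energy inequality already puts the solution in such a ball with probability
at least one half at suitable times, so no entrance or return estimate is
left to prove. Existence, uniqueness and the rate then come together from a
contraction.

\subsection{Details on the proof}
With the notations of Section \ref{s:notations}, the equations read
\begin{equation}\label{e:ns}
du+\bigl(\nu Au+B(u,u)\bigr)\,dt=\Q^{\frac12}\,dW,
\end{equation}
where $W$ is a cylindrical Wiener process on $H$ and the covariance $\Q$ is
bounded, symmetric and non-negative.

\begin{assumption}
A number $\alpha_0>0$ is fixed, and we refer to two conditions.
\begin{itemize}
\item[\lab{N1}] The operator $A^{3/4+\alpha_0}\Q^{1/2}$ is bounded on $H$.
\item[\lab{N2}] The same operator is bounded and has a bounded inverse.
\end{itemize}
\end{assumption}

The ergodic results of \cite{Rom08} assume \lab{N2} with $\alpha_0>\frac16$.
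The larger range $\alpha_0>0$ is the one reached for the strong Feller
property in \cite{Rom10}.

The idea is the following. Let $u$ be a regular solution on a short interval
$[0,\tau]$, starting at $x$, and let $\chi$ decrease from $\chi_0=1$ to
$\chi_\tau=0$. Given another point $y$, solve
\begin{equation}\label{e:idea}
\dot\rho+\nu A\rho+B(u,\rho)+B(\rho,u)+\chi B(\rho,\rho)=0,
\qquad\rho_0=y-x.
\end{equation}
Then $u+\chi\rho$ starts at $y$, ends at $u_\tau$, and solves \eqref{e:ns}
with the additional force $\chi'\rho$. No noise term appears in
\eqref{e:idea}, and $\rho$ gains slightly more than half a derivative over
$u$. This is enough to absorb $\chi'\rho$ into the noise by Girsanov's
theorem. The cost may be large, but any bound which is uniform on the ball
will do.

Coupling by change of measure as a way to Harnack inequalities is due to
Arnaudon, Thalmaier \& Wang \cite{ATW06}. The closest construction we know is
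that of Wang \& Xu \cite{WX10}, who take for $\rho$ the linear dissipative
flow and let the noise absorb the change in the non-linearity, which requires
hyper-dissipation. Equation \eqref{e:idea} avoids this. It is a finite
difference form of the variation behind the Bismut-Elworthy-Li formula
\cite{EL94}. The final contraction is the proof of Harris' theorem by Hairer
\& Mattingly \cite{HM11}, which we write out because the Markov property holds
only at almost every time.

Section \ref{s:main} recovers all the ergodic results of \cite{Rom08}, namely
those numbered 3.1 to 3.5 there, from one short time estimate. The estimate
is proved in Appendix \ref{s:local}. We do not revisit the well-posedness
criterion or the energy balance studied in Section 4 of that paper.

\section{Notations and preliminary results}\label{s:notations}

\subsection{Notations}
Let $H$ be the space of square integrable, divergence-free, mean zero vector
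fields on the torus $[0,2\pi]^3$, with norm $|\cdot|$. The Stokes operator $A$
multiplies the Fourier mode $k\in\mathbf{Z}^3\setminus\{0\}$ by $|k|^2$. Set
$$
V_s=D(A^{s/2}),\qquad|x|_s=|A^{s/2}x|,\qquad V=V_1,\qquad S_t=\e^{-\nu tA},
$$
with $|x|_s=\infty$ if $x\notin V_s$. The Leray projection of
$(u\cdot\nabla)v$ is denoted by $B(u,v)$. For $u,v,w\in V$, integration by
parts and the H\"older and Sobolev inequalities give
\begin{equation}\label{e:B}
\begin{gathered}
\ps{B(u,v)}{w}=-\ps{B(u,w)}{v},\\
|\ps{B(u,v)}{w}|\leq\|u\|_{L^3}|v|_1\|w\|_{L^6}
\leq C|u|^{\frac12}|u|_1^{\frac12}|v|_1|w|_1.
\end{gathered}
\end{equation}
Condition \lab{N1} is always in force, so that $\sigma^2=\Tr\Q$ is finite. We
fix
\begin{equation}\label{e:param}
b=\frac{\sigma^2}{2\nu},\qquad
\varepsilon=\min\Bigl\{\frac{\alpha_0}2,\frac18\Bigr\},\qquad
m=2\alpha_0-\varepsilon,\qquad n=2\alpha_0+\frac12.
\end{equation}
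Regular solutions will take values in $V_{1+m}$ at positive times, while
under \lab{N2} the operator $\Q^{-1/2}$ is bounded from $V_{1+n}$ to $H$.
Unless otherwise indicated, constants depend only on $\nu$, $\Q$ and
$\alpha_0$.

\subsection{Martingale solutions and Markov solutions}
Let $\xi$ be the canonical process on $C([0,\infty);D(A)')$ and let $(\B_t)$
be its filtration, to which we add the null sets of the measure at hand.

\begin{definition}\label{d:sol}
A probability $P$ on this space is a \emph{martingale solution} starting at
$x\in H$ if $P[\xi_0=x]=1$ and the following hold.
\begin{itemize}
\item[\lab{M1}] Almost surely,
$\xi\in L^\infty_{\mathrm{loc}}([0,\infty);H)\cap
L^2_{\mathrm{loc}}([0,\infty);V)$.
\item[\lab{M2}] For smooth $\varphi\in H$,
$$
M^\varphi_t=\ps{\xi_t-x}{\varphi}
+\int_0^t\ps{\nu A\xi_s+B(\xi_s,\xi_s)}{\varphi}\,ds
$$
is a continuous square integrable martingale, and
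$[M^\varphi]_t=t|\Q^{1/2}\varphi|^2$.
\item[\lab{M3}] The variables
$\En_t=|\xi_t|^2+2\nu\int_0^t|\xi_s|_1^2\,ds-\sigma^2t$ are integrable, and
$\E[\En_t|\B_s]\leq\En_s$ for all $t>s$, whenever $s=0$ or $s$ lies outside a
certain Lebesgue null set.
\end{itemize}
\end{definition}

The solutions of \cite{Rom08}, enhanced or not, satisfy these conditions and
further ones which we do not use. Since the Fourier coefficients of $\xi$ are
continuous, $t\mapsto|\xi_t|$ is lower semi-continuous. By \lab{M1} it is
almost surely finite at all times.

A \emph{Markov solution} is a measurable family $(P_x)_{x\in H}$ of martingale
solutions, $P_x$ starting at $x$, such that under $P_x$ the Markov property
holds at all times outside a Lebesgue null set $T_x\subset(0,\infty)$. Write
$P_t(x)$ for the law of $\xi_t$ under $P_x$, and
$\Ps_t^*\mu=\int P_t(x)\,\mu(dx)$. The only consequence of the Markov property
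that we need is
\begin{equation}\label{e:CK}
P_{s+t}(x)=\Ps_t^*P_s(x),\qquad s\notin T_x,\quad t\geq0.
\end{equation}
A probability $\mu$ on $H$ is \emph{invariant} if $\Ps_t^*\mu=\mu$ for all
$t\geq0$. Markov solutions exist by \cite[Theorem 4.1]{FR08}, a fact which
plays no role in the proofs.

\begin{lemma}[energy bounds]\label{l:energy}
A martingale solution starting at $x$ satisfies, for all $t\geq0$,
$$
2\nu\,\E\int_0^t|\xi_s|_1^2\,ds\leq|x|^2+\sigma^2t,
\qquad
\E|\xi_t|^2\leq\e^{-2\nu t}|x|^2+b.
$$
\end{lemma}
\begin{proof}
The first bound follows from $\E\En_t\leq|x|^2$. Set $g(t)=\E|\xi_t|^2-b$ and
$G(t)=g(t)+2\nu\int_0^tg$. By \lab{M3} and $|\cdot|\leq|\cdot|_1$ we have
$G(t)\leq G(s)$ for $s=0$ and for almost all $s<t$. Solving for $g$,
\[
g(t)=G(t)-2\nu\int_0^t\e^{-2\nu(t-s)}G(s)\,ds
\leq\e^{-2\nu t}G(t)\leq\e^{-2\nu t}g(0).\qedhere
\]
\end{proof}

\subsection{Two classical results}\label{ss:classical}
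Besides Sobolev embeddings and finite dimensional stochastic calculus, we use
two textbook facts.

The first is continuity of stochastic convolutions \cite[Section 5.3]{DZ92}.
Let $\eta$ be a $\Q$-Wiener process. If
$\int_0^1t^{-\alpha}\|A^{p/2}S_t\Q^{1/2}\|_{\mathrm{HS}}^2\,dt<\infty$ for
some $\alpha\in(0,1)$, then
\begin{equation}\label{e:z}
z_t=\int_0^tS_{t-s}\,d\eta_s
\end{equation}
has paths in $C([0,1];V_p)$, and its norm in that space is integrable by
Fernique's theorem. For $p=1+m$ and $\alpha=\varepsilon/2$, condition \lab{N1}
bounds the integral by $C\sum_k|k|^{-3-\varepsilon}<\infty$. Hence
\begin{equation}\label{e:c1}
c_1:=2^m\,\E\sup_{t\leq1}|z_t|_{1+m}<\infty.
\end{equation}

The second is Girsanov's theorem \cite[Section 10.2]{DZ92}. Let $W$ be a
cylindrical Wiener process under $\Pb$, and let $h$ be a progressively
measurable $H$-valued process with $\int_0^\tau|h_t|^2\,dt\leq M$ for a
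constant $M$. Then
\begin{equation}\label{e:Z}
Z=\exp\Bigl(-\int_0^\tau\ps{h_t}{dW_t}-\frac12\int_0^\tau|h_t|^2\,dt\Bigr)
\end{equation}
has mean one, and $W+\int_0^\cdot h_t\,dt$ is a cylindrical Wiener process on
$[0,\tau]$ under $Z\Pb$. The same statement for $-h$ gives
$\E Z^{-1}\leq\e^M$.

\section{The invariant measure and the rate of convergence}\label{s:main}

\begin{theorem}\label{t:main}
Assume \lab{N2}. Every Markov solution has a unique invariant measure
$\mu_\star$. There are $C,a>0$, independent of the Markov solution, such that
\begin{equation}\label{e:main}
\int_H(1+|y|^2)\,\bigl|P_t(x)-\mu_\star\bigr|(dy)\leq C(1+|x|^2)\,\e^{-at}
\end{equation}
for all $x\in H$ and $t\geq0$. In particular the convergence is exponential in
total variation, and $\mu_\star$ is strongly mixing.
\end{theorem}

The regularity statements of \cite{Rom08} are not needed for this theorem, but
they follow from the same short time estimate. They concern the space
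$\W_{\alpha_0}=V_p$ with $p=\max\{1+\alpha_0,\frac12+2\alpha_0\}$. Since
$p<1+m$, the norm $|x|_{1+m}$ equals $|A^\delta x|_{\W_{\alpha_0}}$ for some
$\delta=\delta(\alpha_0)>0$, and its closed balls are compact in
$\W_{\alpha_0}$.

\begin{theorem}\label{t:tight}
Assume \lab{N1} and let $\gamma=1/(2+4m)$. For every Markov solution and every
$x\in H$, the averages $\mu_t=\frac1t\int_0^tP_s(x)\,ds$ satisfy
$$
\sup_{t\geq1}\int|y|_{1+m}^\gamma\,\mu_t(dy)\leq C(1+|x|^2),
$$
and so $(\mu_t)_{t\geq1}$ is tight in $\W_{\alpha_0}$. Under \lab{N2},
also $\int|y|_{1+m}^\gamma\,\mu_\star(dy)\leq C$.
\end{theorem}

\begin{corollary}\label{c:equiv}
Under \lab{N2}, the invariant measures of any two Markov solutions have the
same null sets.
\end{corollary}

All three rest on the next proposition, which does not involve the Markov
property. It is proved in Appendix \ref{s:local}.

\begin{proposition}[short time estimate]\label{p:local}
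There are $c_2>0$ and $c_3\in(0,1]$ with the following property. Let $R\geq1$
and $\tau=c_3R^{-4}$. Let $P$, $P'$ be martingale solutions starting at points
$x$, $y$ with $|x|_1,|y|_1\leq R$. Then
\begin{equation}\label{e:reg}
P\bigl[\,|\xi_\tau|_{1+m}>c_2R^{1+2m}\bigr]\leq\frac{c_1}R.
\end{equation}
If \lab{N2} holds, there is $K_R\geq1$, independent of $x,y,P,P'$, such that
for all Borel sets $\Gamma\subset H$,
\begin{equation}\label{e:harnack}
P[\xi_\tau\in\Gamma]\leq\frac{c_1}R+K_R\,P'[\xi_\tau\in\Gamma]^{\frac12}.
\end{equation}
\end{proposition}

\subsection{The proof of Theorem \ref{t:main}}
Fix a Markov solution and write
$\dtv(\mu,\mu')=\sup_\Gamma(\mu(\Gamma)-\mu'(\Gamma))$, which is half the mass
of $|\mu-\mu'|$.

\begin{lemma}[overlap on balls of finite energy]\label{l:overlap}
Assume \lab{N2}. For every $D>0$ there is $\delta>0$, independent of the
Markov solution, such that
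$$
\dtv(P_t(x),P_t(y))\leq1-\delta
\qquad\text{if }|x|^2+|y|^2\leq D\text{ and }t\geq2.
$$
\end{lemma}
\begin{proof}
Set $M=(D+2\sigma^2)/(2\nu)$, $R=\max\{1,2c_1,\sqrt{2M}\}$, $\tau=c_3R^{-4}$
and $\delta_0=(4K_R)^{-2}$. In \eqref{e:harnack}, either the probability on
the right is at least $\delta_0$, or the one on the left is at most $\frac34$.
In both cases the left one exceeds the right one by at most $1-\delta_0$. Thus
\begin{equation}\label{e:small}
\dtv(P_\tau(x'),P_\tau(y'))\leq1-\delta_0
\qquad\text{if }|x'|_1,|y'|_1\leq R.
\end{equation}
By Lemma \ref{l:energy}, $\E^{P_x}|\xi_s|_1^2+\E^{P_y}|\xi_s|_1^2\leq M$ for a
set of $s\in(0,1)$ of positive measure. Choose such an $s$ with
$s,s+\tau\notin T_x\cup T_y$. By Chebyshev's inequality, both $P_s(x)$ and
$P_s(y)$ give mass at least $\frac12$ to $\{|\cdot|_1\leq R\}$. Integrating in
$(x',y')$ against $P_s(x)\otimes P_s(y)$, we get from \eqref{e:CK} and
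\eqref{e:small} that
$$
\dtv(P_{s+\tau}(x),P_{s+\tau}(y))\leq1-\delta_0/4.
$$
Finally apply $\Ps^*_{t-s-\tau}$, which does not increase $\dtv$, and use
\eqref{e:CK} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\textsl{Step 1: Contraction.}
Let $r=\e^{-4\nu}$ and $D=4b/(1-r)$, take $\delta$ from Lemma \ref{l:overlap},
and set $\beta=\delta/(2b)$. Following \cite{HM11}, we use on signed measures
the complete norm
$$
\Nm(\mu)=\int(1+\beta|x|^2)\,|\mu|(dx),
$$
which is equivalent to the one in \eqref{e:main}. Write $\Sigma=|x|^2+|y|^2$.
For $t\geq2$, Lemmas \ref{l:energy} and \ref{l:overlap} give
\begin{align*}
\Nm(P_t(x)-P_t(y))
&\leq2\dtv(P_t(x),P_t(y))+\beta(r\Sigma+2b)\\
&\leq\begin{cases}
2-\delta+r\beta\Sigma,&\Sigma\leq D,\\
2+\frac{1+r}2\beta\Sigma,&\Sigma>D.
\end{cases}
\end{align*}
In both cases this is at most $q(2+\beta\Sigma)$, where
$$
q=\max\Bigl\{1-\frac\delta2,\ \frac{2+\frac{1+r}2\beta D}{2+\beta D}\Bigr\}<1.
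$$
Given probabilities $\mu$, $\mu'$ of finite norm, write
$\mu-\mu'=c(\mu_+-\mu_-)$ with $c\geq0$ and $\mu_\pm$ mutually singular
probabilities. Integration of the last bound against $c\,\mu_+\otimes\mu_-$
yields
\begin{equation}\label{e:contr}
\Nm(\Ps_t^*\mu-\Ps_t^*\mu')\leq q\,\Nm(\mu-\mu'),\qquad t\geq2.
\end{equation}

\noindent\textsl{Step 2: Iteration.}
Let $\Delta(t)=\Nm(P_t(x)-P_t(y))$. By Lemma \ref{l:energy},
$\Delta(t)\leq C(1+\Sigma)$ for all $t$. If $t\geq3$, pick $s\in(t-3,t-2)$
outside $T_x\cup T_y$. Then $\Delta(t)\leq q\Delta(s)$ by \eqref{e:CK} and
\eqref{e:contr}. By induction, with $a=\frac13\log\frac1q$,
\begin{equation}\label{e:forget}
\Nm(P_t(x)-P_t(y))\leq C(1+|x|^2+|y|^2)\,\e^{-at},
\qquad x,y\in H,\quad t\geq0.
\end{equation}

\noindent\textsl{Step 3: The limit.}
Integrating \eqref{e:forget} in $y$ against $P_s(x)$, we find
$$
\Nm(P_t(x)-P_{t+s}(x))\leq C(1+|x|^2)\,\e^{-at},\qquad s\notin T_x.
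$$
Given $t'>t$, choose $t''>t'$ with $t''-t,\,t''-t'\notin T_x$. Comparing both
$P_t(x)$ and $P_{t'}(x)$ with $P_{t''}(x)$ gives
$\Nm(P_t(x)-P_{t'}(x))\leq2C(1+|x|^2)\e^{-at}$. Hence $P_t(x)$ converges to a
probability $\mu_\star$, at the rate \eqref{e:main}. By \eqref{e:forget} the
limit does not depend on $x$. Letting $s\to\infty$ outside $T_x$ in
\eqref{e:CK} shows that $\Ps_t^*\mu_\star=\mu_\star$ for every $t$. If $\mu$
is any invariant measure, then by dominated convergence
$\mu(\Gamma)=\int P_t(x)(\Gamma)\,\mu(dx)\to\mu_\star(\Gamma)$, so
$\mu=\mu_\star$. None of the constants depends on the Markov solution.
\end{proof}

\subsection{The proofs of Theorem \ref{t:tight} and Corollary \ref{c:equiv}}

\begin{proof}[Proof of Theorem \ref{t:tight}]
Let $R\geq1$, $\tau=c_3R^{-4}$ and $\Gamma_R=\{|\cdot|_{1+m}>c_2R^{1+2m}\}$.
For $s\notin T_x$, \eqref{e:CK} and \eqref{e:reg} give
$$
P_{s+\tau}(x)(\Gamma_R)\leq c_1R^{-1}+R^{-2}\,\E^{P_x}|\xi_s|_1^2.
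$$
Averaging in $s$ and using Lemma \ref{l:energy}, for $t\geq1$,
$$
\mu_t(\Gamma_R)\leq\tau+\frac{c_1}R+\frac{|x|^2+\sigma^2}{2\nu R^2}
\leq\frac{C(1+|x|^2)}R.
$$
This tail bound gives the moment of order $\gamma$, because $\gamma(1+2m)<1$.
Under \lab{N2} we have $\mu_t(\Gamma_R)\to\mu_\star(\Gamma_R)$, so the tail
bound with $x=0$ holds for $\mu_\star$ too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:equiv}]
Let $\mu_\star$, $\mu_\star'$ be the invariant measures of $(P_x)$, $(P_x')$.
Both are carried by $V$, by Theorem \ref{t:tight}. Suppose
$\mu_\star'(\Gamma)=0$. For all large $R$, invariance provides $y$ with
$|y|_1\leq R$ and $P_y'[\xi_\tau\in\Gamma]=0$, where $\tau=c_3R^{-4}$. Then
\eqref{e:harnack} and invariance of $\mu_\star$ give
$\mu_\star(\Gamma)\leq c_1/R+\mu_\star[\,|\cdot|_1>R]$. Let $R\to\infty$.
\end{proof}

\appendix
\section{Analysis of the short time problem}\label{s:local}

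\subsection{A smoothing estimate}
We work with time weighted norms, as in Fujita \& Kato \cite{FK64}. A
sub-multiplicative Fourier weight, a device familiar from Foias \& Temam
\cite{FT89}, lets us treat all values of $\alpha_0$ at once. Let $\Lambda_t$
be the multiplier with symbol $\lambda_t(k)=1+\sqrt t\,|k|$. Given
$\tau\in(0,1]$, set
$$
\|u\|_p=\sup_{0\leq t\leq\tau}|\Lambda_t^pu_t|_1\qquad(p\geq0).
$$
This norm increases with $p$, and it dominates both $|u_t|_1$ and
$t^{p/2}|u_t|_{1+p}$. Let $X$ be the Banach space of paths $u$ such that
$t\mapsto\Lambda_t^mu_t$ is in $C([0,\tau];V)$, with norm $\|\cdot\|_m$.
By \eqref{e:c1}, the process \eqref{e:z} belongs to $X$ and
\begin{equation}\label{e:ztail}
\Pb[\,\|z\|_m\geq R]\leq c_1/R.
\end{equation}
Let $\kappa=\sup_{r\geq0}(1+r)^n\e^{-\nu r^2}\geq1$. Since
$\lambda_t\leq\lambda_s\lambda_{t-s}$,
\begin{equation}\label{e:lin}
|\Lambda_t^pS_{t-s}x|_1\leq\kappa|\Lambda_s^px|_1,
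\qquad0\leq s\leq t,\quad0\leq p\leq n.
\end{equation}
In particular, for $x\in V$ the path $Sx=(S_tx)_{t\leq\tau}$ is in $X$, and
$\|Sx\|_n\leq\kappa|x|_1$.

\begin{lemma}\label{l:J}
Let $J(u,v)_t=\int_0^tS_{t-s}B(u_s,v_s)\,ds$. Then $J$ maps $X\times X$ into
$X$, and there is $c_0\geq1$, independent of $\tau$, such that
$$
\|J(u,v)\|_n\leq c_0\tau^{\frac14}\|u\|_m\|v\|_m.
$$
\end{lemma}
\begin{proof}
The numbers $1+2\varepsilon$, $2\varepsilon$ and $\frac12-4\varepsilon$ lie in
$[0,\frac32)$ and have sum $\frac32$. So Sobolev embedding, H\"older's
inequality and duality give, for scalar functions,
$$
\|fg\|_{H^{4\varepsilon-1/2}}
\leq C\|f\|_{H^{1+2\varepsilon}}\|g\|_{H^{2\varepsilon}}.
$$
Let $\ell=m-2\varepsilon>0$. Take for $f$ and $g$ the functions with Fourier
coefficients $\lambda_s(k)^\ell|u_s(k)|$ and $\lambda_s(k)^\ell|k||v_s(k)|$,
where $u_s(k)$, $v_s(k)$ are those of $u_s$, $v_s$. As
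$\lambda_s(j+k)\leq\lambda_s(j)\lambda_s(k)$, the coefficients of $fg$
dominate those of $\Lambda_s^\ell B(u_s,v_s)$. Using also
$|k|\leq\lambda_s(k)/\sqrt s$, we obtain
$$
|\Lambda_s^\ell B(u_s,v_s)|_{4\varepsilon-\frac12}
\leq C|\Lambda_s^\ell u_s|_{1+2\varepsilon}|\Lambda_s^\ell v_s|_{1+2\varepsilon}
\leq Cs^{-2\varepsilon}\|u\|_m\|v\|_m.
$$
Now put $r=t-s$ and split
$\lambda_t^n=\lambda_t^\ell\lambda_t^{1/2+3\varepsilon}$. We use
$\lambda_t\leq\lambda_s\lambda_r$ in the first factor,
$\lambda_t\leq\sqrt{t/r}\,\lambda_r$ in the second, and
$|k|\leq\lambda_r/\sqrt r$. Every power of $\lambda_r$ is absorbed by
$\e^{-\nu r|k|^2}$, hence
$$
\lambda_t^n\,|k|^{\frac32-4\varepsilon}\,\e^{-\nu r|k|^2}
\leq C\,t^{\frac14+\frac{3\varepsilon}2}\,r^{\frac\varepsilon2-1}\lambda_s^\ell.
$$
The last two displays yield
\begin{align*}
|\Lambda_t^nJ(u,v)_t|_1
&\leq C\|u\|_m\|v\|_m\,t^{\frac14+\frac{3\varepsilon}2}
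\int_0^t(t-s)^{\frac\varepsilon2-1}s^{-2\varepsilon}\,ds\\
&\leq c_0t^{\frac14}\|u\|_m\|v\|_m.
\end{align*}
Since $n-m>\frac12$, it follows that the modes $|k|>N$ of
$\Lambda_t^mJ(u,v)_t$ have $V$-norm $O(N^{-1/2})$, uniformly in $t$. Each
single mode is continuous in $t$, so $J(u,v)\in X$.
\end{proof}

\subsection{The two fixed points}
From now on $R\geq1$ is fixed, and
$$
L=4\kappa^2R,\qquad\tau=(21c_0L)^{-4}=:c_3R^{-4},\qquad
\chi_t=1-(t/\tau)^{1+n/2}.
$$
Thus $\|J(u,v)\|_n\leq\|u\|_m\|v\|_m/(21L)$. For $z\in X$ define the truncated
path $\bar z_t=z_t/\max\{1,|\Lambda_t^mz_t|_1/L\}$. It satisfies
$\|\bar z\|_m\leq L$, and $\bar z=z$ if $\|z\|_m\leq L$.

\begin{lemma}\label{l:fix}
Let $|x|_1,|y|_1\leq R$ and $z\in X$. The equation
\begin{equation}\label{e:u}
u=Sx+\bar z-J(u,u)
\end{equation}
has exactly one solution $u=U_x(z)\in X$ with $\|u\|_m\leq4L$, and in fact
$\|u\|_m\leq3L$. For this $u$, the equation
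\begin{equation}\label{e:rho}
\rho=S(y-x)-J(u,\rho)-J(\rho,u)-J(\chi\rho,\rho)
\end{equation}
has a solution $\rho\in X$ with $\|\rho\|_n\leq3\kappa R\leq L$. Both $u$ and
$\rho$ are Borel functions of $z$, and they are adapted if $z$ is an adapted
process.
\end{lemma}
\begin{proof}
On the ball of $X$ of radius $4L$, the right-hand side of \eqref{e:u} has norm
at most $2L+\frac{16}{21}L\leq3L$ and Lipschitz constant at most $\frac8{21}$.
On the ball of radius $3\kappa R$, the right-hand side of \eqref{e:rho} has
$\|\cdot\|_n$-norm at most $2\kappa R+\frac7{21}\cdot3\kappa R=3\kappa R$ and
Lipschitz constant at most $\frac8{21}$. So both maps are contractions. Their
Picard iterates from $0$ are continuous in $z$ and adapted, which gives the
last claim.
\end{proof}

\subsection{Weak-strong uniqueness}
Let $P$ be a martingale solution and $(e_j)$ an orthonormal basis of
eigenvectors of $A$. By \lab{M2} and L\'evy's characterisation,
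$\eta=\sum_jM^{e_j}e_j$ is a $\Q$-Wiener process. Let $z$ be given by
\eqref{e:z}. The next lemma is the classical relative energy argument
\cite{Ser63}, which was adapted to \lab{M3} in \cite{FR08}.

\begin{lemma}\label{l:ws}
If $P$ starts at $x$ and $|x|_1\leq R$, then $\xi_\tau=U_x(z)_\tau$ almost
surely on the event $\{\|z\|_m<L\}$.
\end{lemma}
\begin{proof}
Let $u=U_x(z)$ and $w=\xi-u$. Fix $t\leq\tau$ and consider the stopping times
$$
\zeta=\tau\wedge\inf\{s\leq\tau:|\Lambda_s^mz_s|_1\geq L\},
\qquad\theta=t\wedge\zeta.
$$
We first note that
\begin{equation}\label{e:stop}
\E\En_\theta\leq|x|^2.
\end{equation}
Indeed, round $\theta$ up to a finite grid made of $0$ and of times that are
not exceptional in \lab{M3}. For the rounded time, \eqref{e:stop} is discrete
optional sampling. As $\En$ is lower semi-continuous and
$\En_s\geq-\sigma^2s$, Fatou's lemma gives \eqref{e:stop} when the mesh tends
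to zero.

Write $e(v)=|v_\theta|^2+2\nu\int_0^\theta|v_s|_1^2\,ds$, and let $\Pi$ be the
projection onto the modes $|k|\leq N$. Up to time $\zeta$ we have $\bar z=z$,
so $\xi$ and $u$ solve \eqref{e:ns}, mode by mode, with the same noise $\eta$.
Subtracting It\^o's formula for $|\Pi\xi|^2$ from the chain rule for
$|\Pi w|^2$ gives
\begin{align*}
e(\Pi w)&=e(\Pi\xi)-|\Pi x|^2-\theta\Tr(\Pi\Q)
-2\int_0^\theta\ps{\Pi\xi}{d\eta}\\
&\quad+2\int_0^\theta
\bigl(\ps{B(\xi,\xi)}{\Pi u}+\ps{B(u,u)}{\Pi w}\bigr)\,ds.
\end{align*}
By Lemma \ref{l:energy} the stochastic integral has mean zero. By \eqref{e:B}
and $|u_s|_1\leq3L$, the last integrand is dominated by the integrable function
$C_R(1+|\xi_s|_1^2)$. As $N\to\infty$ it converges to
$$
\ps{B(\xi,\xi)}{u}+\ps{B(u,u)}{w}
=\ps{B(\xi,w)}{u}-\ps{B(u,w)}{u}=\ps{B(w,w)}{u},
$$
while $e(\Pi w)$ and $e(\Pi\xi)$ increase to $e(w)$ and $e(\xi)$. Take
expectations and let $N\to\infty$. By \eqref{e:stop}, \eqref{e:B} and Young's
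inequality,
$$
\E\,e(w)\leq2\,\E\int_0^\theta\ps{B(w,w)}{u}\,ds
\leq\E\int_0^\theta\bigl(2\nu|w_s|_1^2+C_R|w_s|^2\bigr)\,ds.
$$
So $f(t)=\E|w_{t\wedge\zeta}|^2$, which is bounded by \eqref{e:stop}, satisfies
$f(t)\leq C_R\int_0^tf$, and therefore vanishes. On $\{\|z\|_m<L\}$ we have
$\zeta=\tau$.
\end{proof}

\subsection{The proof of Proposition \ref{p:local}}
On the event $\{\|z\|_m<R\}$, Lemmas \ref{l:fix} and \ref{l:ws} give
$|\xi_\tau|_{1+m}\leq3L\tau^{-m/2}=:c_2R^{1+2m}$. Together with
\eqref{e:ztail}, this proves \eqref{e:reg}.

Now assume \lab{N2}. Take a cylindrical Wiener process $W$ under some
probability $\Pb$. Define $z$ by \eqref{e:z} with $\eta=\Q^{1/2}W$, and let
$u=U_x(z)$ and $\rho$ be as in Lemma \ref{l:fix}. Set
$$
F=\{u_\tau\in\Gamma,\ \|z\|_m<R\}.
$$
The law of $z$ is the same under $\Pb$, $P$ and $P'$. So Lemma \ref{l:ws} and
\eqref{e:ztail} give
\begin{equation}\label{e:first}
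P[\xi_\tau\in\Gamma]\leq c_1/R+\Pb[F].
\end{equation}

\noindent\textsl{Step 1: The change of measure.}
Let $h_t=\chi_t'\,\Q^{-1/2}\rho_t$ for $t>0$, and $h_0=0$. Since
$|\rho_t|_{1+n}\leq Lt^{-n/2}$ and $|\chi_t'|\leq C_Rt^{n/2}$, the
progressively measurable process $h$ is bounded by a constant $C_R$. Let $Z$
be given by \eqref{e:Z}. Then $\E Z^{-1}\leq K_R^2$ for some $K_R\geq1$
independent of $x$ and $y$. Moreover, under $\widetilde\Pb=Z\Pb$ the process
$$
\widetilde z=z+g,\qquad g_t=\int_0^tS_{t-s}\,\chi_s'\rho_s\,ds,
$$
has the law that $z$ has under $\Pb$. By \eqref{e:lin} and
$\int_0^\tau|\chi'|=1$, we have $\|g\|_m\leq3\kappa^2R$. Hence
$\|\widetilde z\|_m<L$ on $F$.

\smallskip
\noindent\textsl{Step 2: The shifted noise drives $y$ to $u_\tau$.}
Let $v=\chi\rho$ and $\widetilde u=u+v$. Equation \eqref{e:rho} says that
\eqref{e:idea} holds mode by mode. Multiplying it by $\chi$, we get
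$$
\dot v+\nu Av+B(\widetilde u,\widetilde u)-B(u,u)=\chi'\rho,\qquad v_0=y-x,
$$
that is, $v=S(y-x)+g-J(\widetilde u,\widetilde u)+J(u,u)$. On $F$ we have
$\bar z=z$, and adding \eqref{e:u} gives
$$
\widetilde u=Sy+\widetilde z-J(\widetilde u,\widetilde u),
\qquad\|\widetilde u\|_m\leq4L,\qquad\|\widetilde z\|_m<L.
$$
By the uniqueness in Lemma \ref{l:fix}, $\widetilde u=U_y(\widetilde z)$ on $F$.
Also $\widetilde u_\tau=u_\tau$, because $\chi_\tau=0$. Lemma \ref{l:ws},
applied to $P'$, now shows that
$$
\widetilde\Pb[F]
\leq\widetilde\Pb\bigl[U_y(\widetilde z)_\tau\in\Gamma,\
\|\widetilde z\|_m<L\bigr]
\leq P'[\xi_\tau\in\Gamma].
$$
Finally, by the Cauchy-Schwarz inequality,
$$
\Pb[F]\leq(\E Z^{-1})^{\frac12}\,\widetilde\Pb[F]^{\frac12}
\leq K_R\,P'[\xi_\tau\in\Gamma]^{\frac12}.
$$
With \eqref{e:first}, this is \eqref{e:harnack}.\qed

\end{document}
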